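\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{questions}{Questions}

\newcommand{\FX}{\mathbb F_X}

\begin{document}

\title{Computable F\o lner sets from anagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F10, 20F16, 03D40, 43A07}

\begin{abstract}
We give a short proof of Cavaleri's theorem that the Kharlampovich groups have computable F\o lner sets. The proof is one counting argument and an induction on the derived length. It uses nothing about the groups except solvability, so it yields explicit F\o lner sets in every finitely generated solvable group. In an independent section we show that every finitely generated, recursively presented amenable group has computable F\o lner sets. Both extensions answer questions of Cavaleri.
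\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite set $X$, the free group $\FX$ on it, and an epimorphism $\pi\colon\FX\to\Gamma$. For an integer $n\geq1$, a finite non-empty set $F\subset\Gamma$ is \emph{$n$-F\o lner} if $|F\setminus\pi(x)F|\leq |F|/n$ for each $x\in X$. Amenability of $\Gamma$ means that such a set exists for every $n$. The following notion is due to Cavaleri \cite{C1}.

\begin{definition}
The group $\Gamma$ has \emph{computable F\o lner sets} if some algorithm, given $n$, returns a finite set $W\subset\FX$ whose image $\pi(W)$ is $n$-F\o lner.
\end{definition}

When $\Gamma$ is amenable and its Word Problem is solvable, exhaustive search finds $W$. Vershik asked whether F\o lner sets can still be described when the Word Problem is unsolvable (see \cite{C1}). The test case is given by Kharlampovich's groups $G(M)$, which are finitely presented and solvable of derived length $3$, and whose Word Problem is unsolvable for a suitable Minsky machine $M$ \cite{Kh,KMS}. The main theorem of \cite{C1} settles this case.

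\begin{mainthm}[Cavaleri]\label{main}
Every Kharlampovich group $G(M)$ has computable F\o lner sets.
\end{mainthm}

We know of two earlier proofs, both in \cite{C1}. Both begin with a lemma on boxes in Abelian groups. The first proves a theorem on split extensions and applies it twice, using the description in \cite{KMS} of $G(M)$ as an iterated semidirect product with prescribed generators for the factors. The second proves a theorem on Abelian extensions and combines it with the solution of the Word Problem in a metabelian quotient. In each, the F\o lner set is a product $AD$, and the estimates rest on the equality $|AD|=|A||D|$. The splitting, or the Word Problem in the quotient, is there to secure that equality.

Our sets are also products $AD$, but we need only the inclusion $D\subset AD$. It therefore never matters which words are equal in $\Gamma$, and we use no splitting, no presentation and no Word Problem. The same proof gives more, and answers Question~1 of \cite{C1}.

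\begin{mainthm}\label{solv}
Every finitely generated solvable group has computable F\o lner sets. The words are given by an explicit recursion that depends only on $X$, on $n$ and on a bound for the derived length.
\end{mainthm}

For a recursively presented amenable group, Cavaleri \cite{C2} showed how to compute Reiter functions, and hence a finite set that \emph{contains} an $n$-F\o lner set. Duda and Ivanov \cite{DI} extended this beyond finitely generated groups. Whether the F\o lner sets themselves can be computed is left open in \cite{C2}. They can.

\begin{mainthm}\label{rp}
If $\Gamma$ is finitely generated, recursively presented and amenable, then $\Gamma$ and all its quotients have computable F\o lner sets.
\end{mainthm}

\subsubsection*{Section \ref{sec:solv}} This section contains the whole proof of Theorems \ref{main} and \ref{solv}. The count of disjoint translates in it is adapted from the box lemma \cite[Lemma~3]{C1}, and the form $AD$ is the usual one for extensions, as in \cite[Theorems 2.1 and 4.1]{C1}. What we add is that this count survives multiplication by an arbitrary set $D$, and that closing $A$ under anagrams makes it available for all generators at once.

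\subsubsection*{Section \ref{sec:rp}} Here we prove Theorem \ref{rp}, by showing that a smallest F\o lner set, suitably defined, remains F\o lner in every quotient. The combinatorial step is Petridis's argument \cite[Proposition 2.1]{P} in its known submodular form, and the use of partitions of a finite set of words follows \cite[Theorem 3.1]{C2}. This section is not needed for Theorem \ref{main}.

\begin{questions}
Questions 2 and 3 of \cite{C1} ask whether computability of F\o lner sets passes to quotients, and whether it follows from a recursive bound on the F\o lner function. Theorem \ref{rp} answers both for recursively presented groups. We do not know the answers in general.
\end{questions}

\section*{Preliminaries}

Words act on $\Gamma$ through $\pi$: for $w\in\FX$, $A\subset\FX$ and $D\subset\Gamma$ we write $wD=\pi(w)D$ and $AD=\pi(A)D$. Given a finite set $S\subset\FX$, a finite non-empty set $F\subset\Gamma$ is \emph{$(S,n)$-F\o lner} if $|F\setminus sF|\leq|F|/n$ for each $s\in S$. Thus $n$-F\o lner means $(X,n)$-F\o lner.

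\begin{definition}
Let $S\subset\FX$ be finite and $m\geq1$. An \emph{$m$-string} is a finite sequence of elements of $S$ in which each element occurs fewer than $m$ times. Its \emph{value} is the product of its terms in $\FX$, the empty string having value $1$. Two strings are \emph{anagrams} if they differ only in the order of their terms. Put
\begin{align*}
P_m(S)&=\{\text{values of $m$-strings}\},\\
T_m(S)&=\{a^{-1}a' : a,a' \text{ are the values of two $m$-strings that are anagrams}\}.
\end{align*}
\end{definition}

There are finitely many $m$-strings, so both sets are finite and can be listed from $S$ and $m$. Anagrams have the same value in the abelianization of $\langle S\rangle$, so $T_m(S)$ lies in the derived subgroup of $\langle S\rangle$.

\section{Solvable groups}\label{sec:solv}

\begin{theorem}\label{step}
Let $S\subset\FX$ be finite, and put $A=P_{2n}(S)$ and $T=T_{2n}(S)$. If $D\subset\Gamma$ is $(T,2n|A|)$-F\o lner, then $AD$ is $(S,n)$-F\o lner.
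\end{theorem}

\begin{proof}
Put $F=AD$, which contains $D$, and fix $s\in S$. Let $A_0\subset A$ be the set of values of the $2n$-strings in which $s$ does not occur. We bound $|A_0D\setminus sF|$ and $|(A\setminus A_0)D\setminus sF|$ by $|F|/(2n)$ each; adding the two bounds gives the theorem.

Let $B=A_0D\setminus sF$. For $0\leq k<2n$ we have $s^kA_0\subset A$, and so $s^kB\subset F$. For $0<k<2n$ it follows that $s^kB\subset sF$, so $s^kB$ misses $B$. Hence $B,sB,\dots,s^{2n-1}B$ are pairwise disjoint subsets of $F$, and $|B|\leq|F|/(2n)$.

Now let $a\in A\setminus A_0$. It is the value of a $2n$-string containing $s$. Moving one $s$ to the front gives an anagram with value $sb$, where $b\in A$. Since $sbD\subset sF$ and $a^{-1}sb\in T$,
\[
|aD\setminus sF|\leq|aD\setminus sbD|=|D\setminus a^{-1}sbD|\leq\frac{|D|}{2n|A|}\leq\frac{|F|}{2n|A|}.
\]
Summing over $a$ gives the second bound.
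\end{proof}

Define finite subsets of $\FX$ recursively by
\[
W_0(S,n)=\{1\},\qquad W_{\ell+1}(S,n)=A\cdot W_\ell(T,2n|A|),
\]
where $A=P_{2n}(S)$ and $T=T_{2n}(S)$. They are computable from $\ell$, $S$ and $n$, with no reference to $\Gamma$.

\begin{corollary}\label{words}
If $\langle\pi(S)\rangle$ is solvable of derived length at most $\ell$, then $\pi(W_\ell(S,n))$ is $(S,n)$-F\o lner.
\end{corollary}

\begin{proof}
We use induction on $\ell$, for all $S$ and $n$. If $\ell=0$, the elements of $S$ act trivially. If $\ell>0$, then $\langle\pi(T)\rangle$ lies in the derived subgroup of $\langle\pi(S)\rangle$, so its derived length is at most $\ell-1$. By induction $D=\pi(W_{\ell-1}(T,2n|A|))$ is $(T,2n|A|)$-F\o lner, and Theorem \ref{step} applies.
\end{proof}

Taking $S=X$ proves Theorem \ref{solv}. For $G(M)$, with any finite generating set $X$, the algorithm returns $W_3(X,n)$. This proves Theorem \ref{main}.

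\begin{remark}
These sets serve all solvable groups of a given derived length at once, and they are not economical. The finer structure of $G(M)$ used in \cite{C1} also gives a doubly exponential bound for its F\o lner function \cite[Corollary 1.3]{C1}. We do not reprove that separate estimate.
\end{remark}

\section{Recursively presented groups}\label{sec:rp}

In this section $\Gamma$ is amenable and $X\neq\emptyset$. We use the classical fact that every subgroup $N\leq\Gamma$ is amenable, and so has finite non-empty subsets $C_k$ with $|gC_k\setminus C_k|/|C_k|\to0$ for all $g\in N$ (see \cite[Chapter 4]{CC}).

Fix $n$, put $Y=X\cup\{1\}$, and for finite $E\subset\Gamma$ set
\[
\Phi(E)=|YE|-(1+1/n)|E|.
\]
Every $(n|X|)$-F\o lner set $E$ satisfies $\Phi(E)\leq0$.

\begin{theorem}\label{robust}
Let $A\subset\Gamma$ have least cardinality among the finite non-empty sets with $\Phi(A)\leq0$. Then the image of $A$ in every quotient of $\Gamma$ is $n$-F\o lner.
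\end{theorem}

\begin{proof}
By minimality, and because $\Phi(\emptyset)=0$, we have $\Phi(A')\geq\Phi(A)$ for all $A'\subset A$. The function $\Phi$ is invariant under right translations. It also satisfies $\Phi(E\cup E')+\Phi(E\cap E')\leq\Phi(E)+\Phi(E')$, since $Y(E\cup E')=YE\cup YE'$ and $Y(E\cap E')\subset YE\cap YE'$. Hence, for $c\in\Gamma$,
\[
\Phi(E\cup Ac)\leq\Phi(E)+\Phi(A)-\Phi(Ec^{-1}\cap A)\leq\Phi(E).
\]
Adding translates of $A$ one at a time, we obtain
\begin{equation}\label{pet}
|YAC|\leq(1+1/n)|AC|\qquad\text{for every finite } C\subset\Gamma.
\end{equation}

Let $\rho\colon\Gamma\to\Gamma/N$ be a quotient map, and choose $C_k\subset N$ as above. For $e,e'\in\Gamma$, the sets $eC_k$ and $e'C_k$ are disjoint if $\rho(e)\neq\rho(e')$, and differ in $o(|C_k|)$ elements if $\rho(e)=\rho(e')$. So $|EC_k|/|C_k|\to|\rho(E)|$ for every finite $E\subset\Gamma$. Taking $C=C_k$ in \eqref{pet} and passing to the limit gives $|\rho(YA)|\leq(1+1/n)|\rho(A)|$. As $\rho(A)\subset\rho(YA)$, for each $x\in X$ we get
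\[
|\rho(A)\setminus\rho(xA)|=|\rho(xA)\setminus\rho(A)|\leq|\rho(YA)|-|\rho(A)|\leq|\rho(A)|/n.\qedhere
\]
\end{proof}

\begin{corollary}
If $\Gamma$ is recursively presented, there is an algorithm that, given $n$, returns a finite set $W\subset\FX$ whose image in every quotient of $\Gamma$ is $n$-F\o lner.
\end{corollary}

\begin{proof}
Let $W\subset\FX$ be finite and non-empty. Each quotient of $\Gamma$ induces a partition of $YW$ into classes of words with the same image. Call a partition of $YW$ \emph{bad} if, for some $x\in X$, the proportion of blocks missing $xW$, among the blocks meeting $W$, exceeds $1/n$. The bad partitions can be listed, and the image of $W$ in a quotient is $n$-F\o lner exactly when the induced partition is not bad.

For a partition $\mathcal R$ of $YW$, let $\Gamma_{\mathcal R}$ be obtained from $\Gamma$ by adding the relations $u=v$ for $u,v$ in a common block. Any quotient inducing $\mathcal R$ factors through $\Gamma_{\mathcal R}$. So $\mathcal R$ is induced by no quotient if and only if two words from different blocks are equal in $\Gamma_{\mathcal R}$. When this happens, we discover it by enumerating the consequences of the relations of $\Gamma_{\mathcal R}$.

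Doing this for each of the finitely many bad partitions gives a procedure that halts exactly when the image of $W$ is $n$-F\o lner in every quotient. Run these procedures for all $W$ in parallel, and return the first $W$ whose procedure halts. By Theorem \ref{robust} there is one.
\end{proof}

This proves Theorem \ref{rp}.

\end{document}
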